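\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{enumerate}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\numberwithin{equation}{subsection}
\def\Amalg{\mathbin{\raise .5pt\hbox{$\scriptstyle \amalg$}}}
\newcommand{\C}{\mathbb C}
\newcommand{\I}{\mathcal I}

\title[Hubbard trees and nearby matings]{Hubbard trees and matings near a hyperbolic component}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rees gave conditions on a quadratic mating under which all nearby type IV hyperbolic components, in a slice carrying a persistent Markov partition, are also matings. We give a short proof of her theorem. The conditions keep the Hubbard tree of one polynomial away from the Fatou component of the free critical value, and moving that critical value in the complement of the tree can only produce another mating. Adding finitely many rays to the tree locates the new polynomial.
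\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A family of rational maps is often best understood by comparison with the quadratic polynomials, whose hyperbolic components are listed by external angles. Consider the family $V_k$ of quadratic rational maps with one critical point of period $k$. A hyperbolic component of $V_k$ has {\em type IV} if the other critical point is attracted to a second cycle. Mating a fixed polynomial of period $k$ with a varying one produces many such components. In $V_2$ it produces all of them (see \cite{AY,Du}), but Wittner \cite{W} found one in $V_3$ which it misses. So it is natural to look for regions of $V_k$ in which nothing is missed.

Rees \cite[Theorem 3.5]{R2} found regions of this kind. She starts from a mating $f$ of polynomials $P$ and $Q$ whose Fatou components have disjoint closures, and from a Markov partition which persists around the closure of the hyperbolic component of $f$. Under a condition on the equivalence classes of the mating, she shows that every nearby type IV centre $g$ is a mating of $Q$ with a polynomial combinatorially close to $P$. Her proof joins $f$ to $g$ by a chain of critically periodic maps, determined by the close returns of the free critical orbit, and shows inductively that each is a mating. This needs detailed control of the returns, and a combinatorial analysis of words to isolate some exceptional cases.

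The proof given here makes no study of returns. It rests on one observation. Let $U$ be the Fatou component of $f$ containing the free critical value. Julia points of the Hubbard tree of $Q$ are landing points of at least two rays, and Rees's condition says that no such point is glued to $\partial U$. So the image of the tree is a compact forward invariant set which misses $\overline U$. Up to Thurston equivalence, $g$ is obtained from $f$ by a change supported near $\overline U$. The tree is not disturbed, and its presence forces $g$ to be a mating with $Q$. Finitely many rays of $P$ can be protected in the same way, and they confine the angle of the new polynomial.

Several ingredients are well known. Composing with a homeomorphism to move a critical value is the device behind the captures of Wittner \cite{W} and Rees \cite{R3}, and it is used in \cite{R2}. Recognising a mating from an invariant curve is due to Thurston, Levy and Wittner (see \cite{W,Me}); Lemma \ref{hemi} and the start of the proof of Proposition \ref{poly} are a version of their argument. Jung \cite{J}, following Shishikura and Tan Lei, uses the angles of Hubbard trees to bound ray connections. Lemma \ref{rays} is a form of a known separation property of primitive polynomials (compare \cite{SW}), and we include a proof.

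Beyond basic polynomial dynamics and the Straightening Theorem, we quote two classical results, stated as Theorems \ref{RS} and \ref{BL}. No result proved in \cite{R2} is used. The persistent partition is part of the hypotheses, as it is in \cite{R2}. Its construction is the subject of \cite{R1}, and we do not reprove it. Sections \ref{sec:setup} and \ref{sec:main} give the setting and the statement, and the three steps of the proof occupy Sections \ref{sec:first} to \ref{sec:last}.

\section{Basic set-up}\label{sec:setup}

\subsection{Coverings and isotopies}\label{iso}
Homeomorphisms and coverings preserve orientation, and composition is written as juxtaposition. A {\em type IV covering} is a degree two branched self-covering $h$ of a sphere whose numbered critical points $c_1(h)$, $c_2(h)$ lie in two different cycles $X_1(h)$, $X_2(h)$. We put $v_i(h)=h(c_i(h))$. Two such coverings are {\em Thurston equivalent}, $h\simeq h'$, if $h'\chi_1=\chi_0h$ for homeomorphisms $\chi_0$, $\chi_1$ which respect the numbering and are isotopic relative to $X_1(h)\cup X_2(h)$.

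An {\em isotopy} $\theta_t$, $t\in[0,1]$, is a path of homeomorphisms starting at the identity. It {\em fixes} a set if every $\theta_t$ fixes it pointwise, and {\em preserves} a set if every $\theta_t$ maps it onto itself. It is {\em supported in} an open set $\Omega$ if it fixes the complement of a compact subset of $\Omega$. The time-one maps of isotopies supported in $\Omega$ form a group $\I(\Omega)$. We use three elementary facts.

\begin{itemize}
\item[(E)] {\em Equivalence.} If $h=\theta_1R$ is a type IV covering and $\theta_t$ fixes $X_1(h)\cup X_2(h)$, then $h\simeq R$.
\item[(P)] {\em Pushing.} A motion of finitely many distinct points in $\Omega$ extends to an isotopy supported in $\Omega$. So if $Z$ is finite and $\theta_t^{-1}(Z)\subset\Omega$ for all $t$, there is an isotopy $\rho_t$ supported in $\Omega$ such that $\theta_t\rho_t$ fixes $Z$.
\item[(L)] {\em Lifting.} Let $h_t$ be a path of quadratic rational maps, or a constant path of degree two branched coverings. An isotopy $\psi_t$ carrying the critical values of $h_0$ to those of $h_t$ lifts to an isotopy $\tilde\psi_t$ with $h_t\tilde\psi_t=\psi_th_0$.
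\end{itemize}

\subsection{The persistent graph}\label{graph}
Let $k\ge3$, and let $V_k$ be the space of quadratic rational maps $g$ with numbered critical points and with $c_1(g)$ of period $k$, up to M\"obius conjugacy. Placing $c_1(g)$ and its first two images at $0,1,\infty$ makes the points of $V_k$ into maps. A {\em type IV centre} is a map in $V_k$ which is a type IV covering. Fix one, $f$. Let $H\subset V_k$ be its hyperbolic component, $m$ the period of $c_2(f)$, and $U$ the Fatou component containing $v_2(f)$.

We work in the setting of \cite[Section 2]{R2}, of which we need only the following. A {\em face} of a graph is a component of its complement.
\begin{enumerate}[(a)]
\item Distinct Fatou components of $f$ have disjoint closures.
\item $G$ is a finite connected graph with $f(G)\subset G$, whose faces are Jordan domains. It misses the periodic Fatou components, and no face contains two of them.
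\item If $D_n$ is the face of $G_n=f^{-n}(G)$ containing $v_2(f)$, then $\overline{D_1}\subset D_0$.
\item For $g$ in an open neighbourhood $V_{k,0}$ of $\overline H$ there are graphs $G(g)$, with $G(f)=G$ and $g(G(g))\subset G(g)$, such that $G(g)\cup\{v_1(g),v_2(g)\}$ varies isotopically. That is, it is carried along paths in $V_{k,0}$ by isotopies of the sphere.
\end{enumerate}

Put $G_n(g)=g^{-n}(G(g))$. These graphs increase with $n$, vary continuously with $g$, and have no free ends. A finite graph has only finitely many subgraphs without free ends. So by continuity, along any path $g_t$,
\begin{equation}\label{sub}
\text{an isotopy which carries $G_{n+1}(g_t)$ also carries $G_n(g_t)$.}
\end{equation}
Let $W_n$ be the component containing $f$ of the open set
$$\{g\in V_{k,0}:v_2(g)\notin G_n(g)\}.$$
This is the parapuzzle piece of depth $n$ around $f$.

\begin{lemma}\label{nbhd}
We have $\bigcap_n\overline{D_n}\subset\overline U$, and each $W_n$ is an open neighbourhood of $\overline H$.
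\end{lemma}

\begin{proof}
The covering $f^m:D_m\to D_0$ is branched only over $v_2(f)$. So $D_m$ is a disc containing just one preimage of $v_2(f)$, and the degree is the local degree at $v_2(f)$, which is two. By (c), this is a quadratic-like map with fixed critical point. It is conjugate to $z^2$ near its filled Julia set \cite{DH2}, so that set lies in $\overline U$. It contains $\bigcap_n\overline{D_n}$, which proves the first claim.

For $g\in V_{k,0}$, let $A(g)$ be the union of those closed faces of $G_1(g)$ which miss $G(g)$. It varies isotopically, by (L) and (\ref{sub}). For $g\in H$, let $O(g)$ be the closure of the $g^m$-orbit of $v_2(g)$. This orbit converges to an attracting point, so $O(g)$ varies continuously. Now $g^m$ maps $O(g)$ into itself, and maps $\partial A(g)$ into $G(g)$. So $O(g)\subset A(g)$ implies $O(g)\subset\operatorname{int}A(g)$. This condition is therefore open and closed in $H$, and it holds at $f$ by (c). By continuity, $g^{jm}(v_2(g))\in A(g)$ for all $j\ge 0$ and all $g\in\overline H$. As $G(g)$ is forward invariant, the orbit of $v_2(g)$ never meets it. Since $\overline H$ is connected, $\overline H\subset W_n$.
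\end{proof}

\section{Polynomials, matings and the main theorem}\label{sec:main}

\subsection{Polynomials}\label{polys}
References for this subsection are \cite{DH1,T}. Each odd denominator rational $y\in\mathbb R/\mathbb Z$ determines a critically periodic polynomial $P_y(z)=z^2+a_y$, and all critically periodic quadratic polynomials arise in this way. Let $K_y$ be the filled Julia set and $U_y$ the Fatou component containing $a_y$. The lamination $L_y$ records which external rays land together, and its {\em minor gap} corresponds to $U_y$. The closed minor gap meets the circle in a perfect set of angles $C_y$, which contains $y$. The landing points of the rays with angles in $C_y$ make up $\partial U_y$.

A {\em precritical point} is a point whose orbit contains $0$. Each bounded Fatou component contains exactly one. Any two points $a,b\in K_y$ are joined by a unique {\em regulated arc} $[a,b]\subset K_y$, which follows internal rays inside Fatou components. These arcs have the following standard properties.
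\begin{itemize}
\item The arc $[a,b]$ meets each closed Fatou component in a connected set. If $0$ is not an interior point, $P_y$ maps it homeomorphically onto $[P_y(a),P_y(b)]$.
\item An interior point of $[a,b]$ in the Julia set is the landing point of two rays which together separate $a$ from $b$.
\item If $a\ne b$ are in the Julia set, then $[a,b]$ contains a precritical point.
\item The {\em hull} of a finite set is the union of the regulated arcs between its points. It is a finite tree, and is forward invariant if the set is forward invariant and contains $0$.
\end{itemize}

\subsection{Matings}\label{matings}
Write $P=P_p$ and $Q=P_q$. Add circles at infinity to their planes $\C_P$ and $\C_Q$, and glue angle $t$ to angle $-t$. This gives a sphere $S$ with an {\em equator}, and a type IV covering $F=P\uplus Q$, the {\em formal mating}. We take $c_1(F)\in\C_Q$. The {\em long ray} $\mathcal R(t)$ is the closure in $S$ of the union of the $P$-ray of angle $t$ and the $Q$-ray of angle $-t$. {\em Ray equivalence} is the smallest equivalence relation for which each long ray lies in one class.

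The lamination model of $F$ is denoted by $s_p\Amalg s_q$, and $F\simeq s_p\Amalg s_q$. The relation $\sim_{p,q}$ is generated by the leaves and finite-sided gaps of $L_p$, drawn inside the unit circle, and of its counterpart $L_q^{-1}$, drawn outside. On the circle it agrees with ray equivalence.

Here are the two results that we quote.

\begin{theorem}[Rees, Shishikura \cite{R3,Sh}; see also \cite{CPT}]\label{RS}
Suppose that $F\simeq f$, where $f$ is rational. Then there is a path of homeomorphisms $\varphi_s:S\to\overline\C$, $s\in[0,\infty)$, independent of $s$ on the critical cycles, such that $f\varphi_{s+1}=\varphi_sF$ and $\varphi_s$ converges uniformly to a map $\varphi$. The fibres of $\varphi$ are the ray equivalence classes, and $\varphi$ maps the bounded Fatou components of $P$ and $Q$ homeomorphically onto the Fatou components of $f$.
\end{theorem}

The path $\varphi_s$ is the one used to construct $\varphi$: normalise a Thurston equivalence near the critical cycles, and lift its isotopy repeatedly.

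\begin{theorem}[Berstein, Levy \cite{L}; see {\cite[Chapter 10]{Hu}}]\label{BL}
A degree two branched self-covering of $\C$ whose critical point is periodic is Thurston equivalent to some $P_y$.
\end{theorem}

We can now state the main theorem.

\begin{theorem}\label{main}
Let $f$ and $V_{k,0}$ be as in \ref{graph}, with $f\simeq s_p\Amalg s_q$ and with $c_1(f)$ corresponding to the critical point of $s_q$. Suppose that the boundary of the minor gap of $L_p$ is a union of $\sim_{p,q}$-classes. Then for every $\varepsilon>0$ there is $n$ such that each type IV centre $g$ in the neighbourhood $W_n$ of $\overline H$ satisfies
$$g\simeq s_y\Amalg s_q,$$
where $y$, and indeed every point of $C_y$, is within $\varepsilon$ of $C_p$.
\end{theorem}

This contains \cite[Theorem 3.5]{R2}. That statement has a further hypothesis, on the orbit of the minor leaf of $L_q$, which is not needed once (a) holds. Examples are given in \cite[3.4]{R2}, the first being $p=3/7$, $q=3/31$.

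We keep the hypotheses of Theorem \ref{main} from now on, and fix $\varepsilon$. A class which meets the boundary of the minor gap contains no leaf of $L_q^{-1}$, and meets the circle only in $C_p$. In terms of rays:
\begin{itemize}
\item[($*$)] If $\mathcal R(t)$ has one end on $\partial U_p$, then $t\in C_p$, and no other ray lands at its end in $K_q$.
\end{itemize}
Also, by (a) and Theorem \ref{RS}, the bounded Fatou components of $P$ have disjoint closures.

\section{First step: an invariant set which misses $\overline U$}\label{sec:first}

We begin by choosing the rays which will locate $y$.

\begin{lemma}\label{rays}
There are finitely many open intervals $I\subset\mathbb R/\mathbb Z$ which cover all angles at distance at least $\varepsilon$ from $C_p$, and which have the following properties. The endpoints of $I$ are rational, and their orbits under doubling miss $C_p$. The two $P$-rays at these endpoints land together, and separate the rays with angles in $I$ from $U_p$.
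\end{lemma}

\begin{proof}
By compactness, it is enough to find one such interval around a given $t\notin C_p$. The landing point $z$ of the $P$-ray of angle $t$ is not in $\overline{U_p}$, by ($*$). Let $B$ be the union of the closures of the $m$ periodic bounded Fatou components of $P$. It suffices to find an eventually periodic point $w$, interior to $[z,a_p]$, whose orbit misses $B$. For then $w$ is in the Julia set, and two rational rays landing at $w$ separate $z$ from $U_p$.

By \ref{polys}, $[z,a_p]$ contains a precritical point $b\neq a_p$. Since closures of Fatou components are disjoint, the arc between two distinct precritical points contains a third, and hence infinitely many. Let $X$ be the critical cycle of $P$. By an {\em edge} we mean either $[b,a_p]$ or a regulated arc joining two distinct points of $X$. For large $j$, the set $P^{-j}(X)$ cuts each edge into more than $2m$ subarcs, and $P^j$ maps each subarc homeomorphically onto an edge. A closed Fatou component meets an edge in a connected set with at most one precritical point, so it meets at most two of these subarcs. Hence each edge $e$ has such a subarc $e^*$ disjoint from $B$.

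The self-map $e\mapsto P^j(e^*)$ of the finite set of edges is eventually periodic. So the intermediate value theorem gives an eventually periodic point $w\in[b,a_p]$ whose $P^j$-orbit stays in the arcs $e^*$. Since $P(B)\subset B$, the whole orbit of $w$ misses $B$.
\end{proof}

\subsection{The set $Y$}\label{Y}
Let $\Theta$ be the union of the forward orbits of the endpoints of the intervals $I$. It is finite and disjoint from $C_p$. Let $T\subset K_q$ be the hull of the critical cycle of $Q$ together with the ends in $K_q$ of the long rays $\mathcal R(t)$, $t\in\Theta$. So $T$ is the Hubbard tree of $Q$, slightly extended. Define
$$Y=T\cup\bigcup_{t\in\Theta}\mathcal R(t).$$
This set is compact, contains $X_1(F)$, and satisfies $F(Y)\subset Y$. The next lemma is the key to the proof.

\begin{lemma}\label{key}
$\varphi(Y)\cap\overline U=\emptyset$.
\end{lemma}

\begin{proof}
We have $\overline U=\varphi(\overline{U_p})$, and the fibres of $\varphi$ are the ray classes. So ($*$) gives
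$$\varphi^{-1}(\overline U)=U_p\cup\bigcup_{t\in C_p}\mathcal R(t),$$
and this set misses every long ray with angle outside $C_p$. It meets $K_q$ only in Julia points at which a single ray lands. But a Julia point of $T$ is either an end of some $\mathcal R(t)$ with $t\in\Theta$, or an interior point of a regulated arc, where at least two rays land.
\end{proof}

By Lemmas \ref{nbhd} and \ref{key}, we can fix $n$ such that
\begin{equation}\label{choice}
\varphi(Y)\cap\overline{D_n}=\emptyset.
\end{equation}
This will be the integer $n$ of Theorem \ref{main}.

\section{Second step: moving the critical value off $Y$}\label{sec:second}

Let $g\in W_n$ be a type IV centre. We show in turn that $g$ is equivalent to $f$ changed inside $D_n$, to $F$ changed outside $Y$, and to $F$ changed inside $\C_P\setminus Y$.

\begin{lemma}\label{path}
The map $g$ is topologically conjugate to $\theta_1f$, for an isotopy $\theta_t$ which preserves $G_n$ and fixes $X_1(f)$.
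\end{lemma}

\begin{proof}
Take a path $g_t$ in $W_n$ from $f$ to $g$, and write $X_1(g_t)$ for the cycle of $c_1(g_t)$. This cycle misses the forward invariant set $G(g_t)$, because $v_1(g_t)$ does. So its points and $v_2(g_t)$ stay in different faces of $G(g_t)$.

We claim that for $0\le j\le n$ there is an isotopy $\psi_t$ carrying $G_j$, $X_1(f)$ and $v_2(f)$ to $G_j(g_t)$, $X_1(g_t)$ and $v_2(g_t)$. For $j=0$ this follows from (d) and (P). Given $\psi_t$ for some $j<n$, its lift $\tilde\psi_t$ carries $G_{j+1}(g_t)$ and $X_1(g_t)$. Since $v_2(g_t)$ avoids both sets, we can use (P) to correct $\tilde\psi_t$ so that it carries $v_2(g_t)$ too. This proves the claim.

Now take $\psi_t$ for $j=n$, with lift $\tilde\psi_t$, and put $\theta_t=\tilde\psi_t^{-1}\psi_t$. This fixes $X_1(f)$, and it preserves $G_n$ by (\ref{sub}). Finally $\tilde\psi_1^{-1}g\tilde\psi_1=\theta_1f$.
\end{proof}

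\begin{proposition}\label{local}
$g\simeq\sigma f$ for some $\sigma\in\I(D_n)$.
\end{proposition}

\begin{proof}
Consider topological conjugates of $g$ of the form
$$h=\theta_1\sigma f,$$
where $\sigma\in\I(D_n)$, and $\theta_t$ preserves $G_n$ and fixes $X_1(f)$. Lemma \ref{path} gives one. Number the cycle $X_2(h)$ backwards as $x_0,\dots,x_{N-1}$, so that $x_0=v_2(h)$ and $h(x_{i+1})=x_i$. Since $\theta_t$ preserves each face of $G_n$, we have $x_0\in D_n$. Suppose that $\theta_t$ fixes $x_1,\dots,x_j$, where $0\le j\le N-1$. For $j=0$ this is no condition.

The path $\theta_t^{-1}(x_0)$ lies in $D_n\setminus\{x_1,\dots,x_j\}$. By (P), there is $\rho_t$ supported in this set such that $\theta_t\rho_t$ fixes $x_0$. Replacing $\theta_t$ by $\theta_t\rho_t$ and $\sigma$ by $\rho_1^{-1}\sigma$ leaves $h$ unchanged. So we may assume that $\theta_t$ fixes $x_0$ as well. If $j=N-1$, then $h\simeq\sigma f$ by (E), and we are done.

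Otherwise put $R=\sigma f$. Its critical values $v_1(f)$ and $x_0$ are fixed by $\theta_t$, so there is a lift with $R\tilde\theta_t=\theta_tR$. The lift preserves $R^{-1}(G_n)=G_{n+1}$, and hence $G_n$, by (\ref{sub}). It fixes the $R$-preimages of all points fixed by $\theta_t$. These include $X_1(f)$ and $x_1,\dots,x_{j+1}$. Since $h=R\tilde\theta_1$, we have
$$\tilde\theta_1h\tilde\theta_1^{-1}=\tilde\theta_1\sigma f.$$
This is a conjugate of $g$ of the same form, with the same points $x_1,\dots,x_{j+1}$, all of which are now fixed by the isotopy. So $j$ has increased by one, and the result follows after finitely many repetitions.
\end{proof}

\begin{lemma}\label{transfer}
$g\simeq\sigma F$ for some $\sigma\in\I(S\setminus Y)$.
\end{lemma}

\begin{proof}
By Proposition \ref{local}, $g\simeq h=\tau f$ with $\tau\in\I(D_n)$. By (\ref{choice}), the compact set $\varphi(Y)$ is forward invariant under $h$ and does not contain $v_2(h)$. So it misses the whole cycle $X_2(h)$. Choose $s$ so large that $\varphi_r(Y)$ misses $\overline{D_n}\cup X_2(h)$ for all $r\ge s$. Put
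$$\theta_t=\varphi_{s+1}^{-1}\varphi_{s+1-t},\qquad \tau'=\varphi_s^{-1}\tau\varphi_s\in\I(S\setminus Y).$$
Then $\theta_t$ fixes $X_1(F)$, and
$$\varphi_{s+1}^{-1}h\varphi_{s+1}=\theta_1\tau'F.$$
The second critical cycle of this map is $Z=\varphi_{s+1}^{-1}(X_2(h))$, and $\theta_t^{-1}(Z)=\varphi_{s+1-t}^{-1}(X_2(h))$ misses $Y$. By (P), there is $\rho_t$ supported in $S\setminus Y$ such that $\theta_t\rho_t$ fixes $Z$. By (E), $h\simeq\rho_1^{-1}\tau'F$.
\end{proof}

\begin{lemma}\label{hemi}
$g\simeq\sigma F$ for some $\sigma\in\I(\C_P\setminus Y)$.
\end{lemma}

\begin{proof}
The part of $Y$ in the closed hemisphere $\overline{\C_Q}$ is a finite tree, which meets the equator only at endpoints. So $\overline{\C_Q}\setminus Y$ is homeomorphic to $E\times[0,1)$, where $E=E\times\{0\}$ is the equator minus $Y$. Extend this product by a thin collar in $\C_P\setminus Y$, and flow along the second factor towards $\C_P$, with a cut-off. This shows:
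\begin{itemize}
\item[($**$)] If $A\subset S\setminus Y$ is compact and $B\subset\C_P$ is finite, there is an isotopy $\kappa_t$ supported in $S\setminus(Y\cup B)$ with $\kappa_1(A)\subset\C_P$.
\end{itemize}

Take $h=\sigma F$ from Lemma \ref{transfer}, and let $Z=X_2(h)$. As $Y$ is forward invariant under $h$ and $v_2(h)\notin Y$, both $Z$ and $F(Z)=\sigma^{-1}(Z)$ miss $Y$. Apply ($**$) with $A=F(Z)$ and $B=\{v_2(F)\}$. The resulting isotopy has a lift with $F\tilde\kappa_t=\kappa_tF$, which is supported in $S\setminus Y$ because $F(Y)\subset Y$. Then
$$\tilde\kappa_1h\tilde\kappa_1^{-1}=(\tilde\kappa_1\sigma\kappa_1^{-1})F,\qquad \tilde\kappa_1(Z)\subset F^{-1}(\C_P)=\C_P.$$
So we may assume that $Z\subset\C_P$.

Apply ($**$) again, with $B=Z\cup F(Z)$ and with $A$ the support of an isotopy defining $\sigma$. Then $\kappa_1\sigma\kappa_1^{-1}\in\I(\C_P\setminus Y)$. The isotopy $\sigma\kappa_t\sigma^{-1}\kappa_t^{-1}$ fixes $Z$ and $Y$. So (E) gives $h\simeq\kappa_1\sigma\kappa_1^{-1}F$.
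\end{proof}

\section{Last step: the new polynomial}\label{sec:last}

\begin{proposition}\label{poly}
Let $\sigma\in\I(\C_P\setminus Y)$, and suppose that $\sigma F$ is a type IV covering. Then $\sigma F\simeq P_y\uplus Q$ for some $y$ such that $C_y$ misses all the intervals $I$ of Lemma \ref{rays}.
\end{proposition}

\begin{proof}
The map $\sigma F$ is $Q$ on $\C_Q$. On $\C_P$ it is $R=\sigma P$, whose critical point lies in a cycle $Z$. By Theorem \ref{BL}, there are $y$ and a path of homeomorphisms $\chi_s:\C_P\to\C$, $s\in[0,1]$, independent of $s$ on $Z$, with $P_y\chi_1=\chi_0R$.

Let $\beta$ be the conformal conjugacy from $P$ to $P_y$ near $\infty$ which preserves external angles. We can arrange that $\chi_s=\beta$ near $\infty$ for all $s$, as follows. First deform $\chi_0$, relative to $Z$, so that it equals $\beta$ near $\infty$. Its lift $\chi_1$ then equals $\pm\beta$ there. The path between them can be taken, near $\infty$, to be $\beta$ followed by rotation of the B\"ottcher coordinate, through a total angle $j\pi$ for some integer $j$. Composing $\chi_0$ with $j$ Dehn twists about a large equipotential adds $2j\pi$ to the angle at $s=0$, but only $j\pi$ at $s=1$. This cancels the rotation. Now extend each $\chi_s$ by the identity on $\overline{\C_Q}$. We obtain $\sigma F\simeq P_y\uplus Q$.

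To locate $C_y$, continue the path to all $s\ge0$ by lifting, so that $P_y\chi_{s+1}=\chi_sR$. All the maps $\chi_s$ agree on $Z$, and equal $\beta$ on one fixed neighbourhood of $\infty$. Let $\Lambda=Y\cap\C_P$, the union of the closed $P$-rays with angles in $\Theta$. On this forward invariant set we have $R=P$, and $\Lambda$ misses $Z$ because it misses the critical value $\sigma(a_p)$. For $x\in\Lambda$, the path $\chi_{j+s}(x)$, $s\in[0,1]$, is a lift under $P_y^j$ of the path $\chi_s(P^j(x))$. The latter paths are constant when $P^j(x)$ is near $\infty$. The rest belong to a compact family of paths avoiding the postcritical set $\chi_0(Z)$ of $P_y$. Since $P_y$ is hyperbolic, the lifts have diameter $O(\lambda^j)$ for some $\lambda<1$.

Hence $\chi_s$ converges uniformly on $\Lambda$ to a continuous map $\chi$, with $P_y\chi=\chi P$ and with $\chi=\beta$ near $\infty$. By uniqueness of path lifting, $\chi$ maps each ray in $\Lambda$ onto the $P_y$-ray of the same angle. In particular, for each of our intervals $I$, the $P_y$-rays at the endpoints of $I$ land at a common point $w$.

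Let $\gamma$ be the Jordan curve formed by the two $P$-rays at the endpoints of $I$, cut off at a large equipotential, and the arc $I$ of that equipotential. Let $\gamma_y$ be the corresponding curve for $P_y$. By Lemma \ref{rays}, $a_p$ lies outside $\gamma$. So does $\sigma(a_p)$, since $\sigma$ is isotopic to the identity relative to $\gamma$. Therefore $a_y=\chi_s(\sigma(a_p))$ lies outside $\chi_s(\gamma)$ for all $s$. These curves converge uniformly to $\gamma_y$, which misses $U_y$. By continuity of the winding number, $U_y$ lies outside $\gamma_y$.

A $P_y$-ray with angle in $I$ lands inside $\gamma_y$ or at $w$. So all rays with angles in $I\cap C_y$ land at $w$, and there are only finitely many of them. As $I$ is open and $C_y$ is perfect, $I\cap C_y=\emptyset$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Choose $n$ as in (\ref{choice}). By Lemma \ref{nbhd}, $W_n$ is a neighbourhood of $\overline H$. If $g\in W_n$ is a type IV centre, then Lemma \ref{hemi} and Proposition \ref{poly} give
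$$g\simeq\sigma F\simeq P_y\uplus Q\simeq s_y\Amalg s_q,$$
where $C_y$ misses the intervals $I$. These cover every angle at distance at least $\varepsilon$ from $C_p$. So all of $C_y$, including $y$, is within $\varepsilon$ of $C_p$.\qed

\end{document}
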